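\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsxtra}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\CC}{\mathbb{CP}^1}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\gl}{\lambda}
\newcommand{\bl}{\bar\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\res}{res}

\begin{document}
\title[Orbifold lines and the 2-Toda hierarchy]
{Equivariant orbifold lines and the 2-Toda hierarchy: a short proof}
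\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\em Key words and phrases.} Givental's formula, orbifold quantum
cohomology, vertex operators, Hirota quadratic equations, 2-Toda hierarchy}

\begin{abstract}
We give a short proof of the theorem of Milanov and Tseng that Givental's
formula for the equivariant total descendent potential of the orbifold line
$\CC_{k,m}$ satisfies Hirota quadratic equations of 2-Toda type. The potential
is rewritten as a functional of a function on the mirror curve. The two terms of
the Hirota equations then become the residues at $0$ and $\infty$ of a rational
1-form, whose other residues are Gaussian averages of the bilinear identity for
the Witten--Kontsevich tau-function. The proof uses no $J$-function, period
vectors, infinite wedge or topological recursion, and $k$ and $m$ need not be
co-prime.
\end{abstract}
\maketitle

\section{Introduction}

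Fix positive integers $k$ and $m$, and write $\CC_{k,m}$ for the projective line
with orbifold points of orders $k$ and $m$ at $0$ and $\infty$. The torus
$(S^1)^2$ acts on it. We denote by $p$ the equivariant hyperplane class of the
underlying line and by $\nu_0,\nu_1$ its restrictions to $0,\infty$, and we set
\[
\delta=\nu_0-\nu_1,\qquad \nu=\delta/k,\qquad \bar\nu=-\delta/m .
\]
A bar will indicate the exchange $k\leftrightarrow m$,
$\nu_0\leftrightarrow\nu_1$. Once $\delta$ is inverted, the equivariant orbifold
cohomology $H$ has a basis made of the units $\one_{i/k}$ $(0<i<k)$ and
$\one_{j/m}$ $(0<j<m)$ of the twisted sectors and of the classes
$\one_{0/k}=(p-\nu_1)/\delta$ and $\one_{0/m}=(\nu_0-p)/\delta$, which add up
to the unit $\one$. The non-zero Poincar\'e pairings are
$(\one_{0/k},\one_{0/k})=1/\delta$, $(\one_{i/k},\one_{(k-i)/k})=1/k$, and their
barred versions.

We work with functions of $\q=\sum q_nz^n\in H[z]$ and of a parameter $\ep$. A
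vector $\f_+\in H[z]$ is quantized as $\ep$ times the derivative along $\f_+$. A
series $\f_-\in z^{-1}H[[z^{-1}]]$ is quantized as multiplication by
$-\ep^{-1}\res_z(\f_-(-z),\q(z))\,dz$, where $\res_z$ takes the coefficient of
$z^{-1}dz$. The exponential of $\f_-+\f_+$ is quantized as
$e^{\widehat\f_-}e^{\widehat\f_+}$. T.~Milanov and H.-H.~Tseng \cite{MT}
introduced the vertex operators
\begin{equation}\label{vop}
\Gamma^{\pm}=\exp\Big(\pm\sum_{n\in\Z}\sum_{i=1}^k
\frac{\prod_{l\le n}(\nu+(l-i/k)z)}{\prod_{l\le 0}(\nu+(l-i/k)z)}\,
\gl^{i-(n+1)k}\,\one_{(k-i)/k}\Big)\sphat\ ,
\end{equation}
in which the terms with $n<0$ are expanded in $z^{-1}$, and the following Hirota
quadratic equations (HQE), indexed by $n,l\in\Z$:
\begin{multline}\label{HQE}
\res_\gl\frac{d\gl}{\gl}
\Big(\gl^{n-l}\,\Gamma^-\otimes\Gamma^+-(Q/\gl)^{n-l}\,
\bar\Gamma^+\otimes\bar\Gamma^-\Big)\\
\Big(e^{(n+1)\widehat\one_{0/k}+n\widehat\one_{0/m}}\otimes
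e^{l\widehat\one_{0/k}+(l+1)\widehat\one_{0/m}}\Big)(\D\otimes\D)=0 .
\end{multline}
Here $Q$ is the Novikov variable, the two factors depend on $\q'$ and $\q''$,
and the residue is taken after expanding in powers of $\q'-\q''$.

A.~Givental's formula \cite{G1} for the total descendent potential produces, at
a semi-simple point $\tau=tp$, the function
\begin{equation}\label{Fr}
\D^{\rm Fr}=C(\tau)\,\widehat S^{-1}\big(\Psi Re^{U/z}\big)\sphat\
\prod_{i=1}^{k+m}\D_{\rm pt}(\q^i).
\end{equation}
We recall its ingredients in Section \ref{sec:gw}. Our purpose is to give a
short proof of the two main results of \cite{MT}.

\begin{theorem}\label{t1}
For all $k,m\ge1$, the HQE \eqref{HQE} hold for $\D=\D^{\rm Fr}$.
\end{theorem}

\begin{theorem}\label{t2}
In the times \eqref{times} below, the functions
$\D_n(\q)=Q^{n^2/2}\D^{\rm Fr}(\q+n\ep\one)$, $n\in\Z$, form a sequence of
tau-functions of the 2-Toda hierarchy.
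\end{theorem}

The case $k=m=1$ goes back to A.~Okounkov and R.~Pandharipande \cite{OP}; see
also E.~Getzler \cite{Ge} and Milanov \cite{M}. The proof in \cite{MT} (we refer
to the 2007 version, where $k$ and $m$ are co-prime) computes the $J$-function
and its derivatives, conjugates the vertex operators by $\widehat S$ and
$\widehat R$ by means of period vectors, and controls the resulting phase
factors by a monodromy argument. P.~Johnson \cite{J} obtained the 2-Toda
equations for the Gromov--Witten potential itself, for all $k$ and $m$, from
localization, the orbifold ELSV formula and the infinite wedge. Topological
recursion offers a third route. One combines its identification with Givental's
formula \cite{E,DOSS}, the comparison of descendants by Laplace transform
\cite{FLZ,T,L,GJZ}, and the KP and multi-component KP integrability theorems of
A.~Alexandrov, B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian and S.~Shadrin
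\cite{A1,A2}.

The proof below uses none of these results. Its inputs are the standard
properties of genus $0$ Gromov--Witten invariants, Givental's explicit formulas
for the operators in \eqref{Fr}, and M.~Kontsevich's theorem \cite{Ko}. The Toda
times prescribe principal parts $v$ at the two punctures of the mirror curve
$\C^*$. If $h$ is the Laurent polynomial with these principal parts, then up to
a trivial factor
\[
\D^{\rm Fr}=\exp\Big(\frac12\oint v\,dh\Big)\,\A(h),
\]
where $\A$ is a Gaussian average of Witten--Kontsevich tau-functions placed at
the critical points (Section \ref{sec:mirror}). The vertex operators now simply
add $\pm\log(s-x)$ to $h(x)$. This turns \eqref{HQE} into the sum of the
residues at $s=0,\infty$ of a rational 1-form (Section \ref{sec:desc}). One
commutation relation shows that its other residues vanish (Section
\ref{sec:kdv}).

Several ideas are borrowed. The reduction to KdV at the critical points is
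Givental's \cite{G2}. Its combination with the residue theorem on $\C^*$, and
the coordinates $\gl,\bl$ of Section \ref{sec:mirror}, come from \cite{M,MT}.
The expression of Givental's propagator through the Bergman kernel is due to
B.~Eynard \cite{E}, see also \cite{DOSS}. The form $\oint v\,dh$ is the Grunsky
form familiar from the dispersionless Toda hierarchy \cite{TT}, and the picture
of a free field on the mirror curve is that of \cite{ADKMV}. The closest
predecessor of Section \ref{sec:kdv} is \cite[Theorem 3.8]{A2}, which says that
convolution preserves KP integrability. We prove the case that we need directly
on the bilinear identity, by the Cameron--Martin shift formula. The
simplification comes from this step and from identifying $\widehat S$ by a
division algorithm, which replaces the $J$-function and the period vectors.

\section{Proof of Theorem \ref{t2}}

Define $P_r\in H[z]$ for $r\ge0$ by
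\begin{equation}\label{P}
P_r=\one_{r/k}\quad(0\le r<k),\qquad P_{r+k}=(\nu+rz/k)\,P_r .
\end{equation}
Thus $P_k=\nu\one_{0/k}$, and
$P_{dk+i}=P_i\prod_{l=0}^{d-1}(\nu+(l+i/k)z)$ for $1\le i\le k$, $d\ge0$. The
vectors $P_r,\bar P_r$ with $r\ge1$ form a basis of $H[z]$, and we define the
times by
\begin{equation}\label{times}
\q=\sum_{r\ge1}r\,(y_rP_r+\bar y_r\bar P_r).
\end{equation}
Write $y(\gl)=\sum y_r\gl^r$ and $[\gl^{-1}]=(\gl^{-r}/r)_{r\ge1}$.

\begin{lemma}\label{lem:vop}
We have
$\Gamma^\pm=e^{\mp y(\gl)/\ep}
\exp\big(\pm\ep\sum_{r\ge1}\frac{\gl^{-r}}{r}\pd_{y_r}\big)
e^{\pm\widehat\one_{0/k}}$, and likewise for $\bar\Gamma^\pm$.
\end{lemma}

\begin{proof}
The terms of \eqref{vop} with $n\ge0$ add up to $\sum_{r\ge0}\gl^{-r}P_r$, which
gives the last two factors. The term with $n=-d-1<0$ is quantized as
$-\ep^{-1}\gl^{dk+i}$ times the linear function
\[
\res_z\frac{(\one_{(k-i)/k},\q(z))}{\prod_{l=0}^d(\nu+(l+i/k)z)}\,dz .
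\]
The numerator vanishes on all basis vectors except the $P_{d'k+i}$, and
$(\one_{(k-i)/k},P_i)=1/k$. For $\q=P_{d'k+i}$ the fraction is a polynomial if
$d'>d$, is $O(z^{-2})$ if $d'<d$, and is $1/(\delta+(dk+i)z)$ if $d'=d$. So the
function is $y_{dk+i}$.
\end{proof}

The last formula also shows that our times are those of \cite{MT}. With the
notation $\D^{[n]}(\q)=\D(\q+n\ep\one)$, the lemma turns \eqref{HQE} into
\begin{equation}\label{toda}
\begin{split}
&\res_\gl\frac{d\gl}{\gl}\Big(
\gl^{n-l}e^{(y'-y'')(\gl)/\ep}\,
\D^{[n]}(y'-\ep[\gl^{-1}],\bar y')\,\D^{[l+1]}(y''+\ep[\gl^{-1}],\bar y'')\\
&\ -(Q/\gl)^{n-l}e^{(\bar y''-\bar y')(\gl)/\ep}\,
\D^{[n+1]}(y',\bar y'+\ep[\gl^{-1}])\,\D^{[l]}(y'',\bar y''-\ep[\gl^{-1}])
\Big)=0 .
\end{split}
\end{equation}
Passing from $\D^{[n]}$ to $\D_n=Q^{n^2/2}\D^{[n]}$ removes the factor
$Q^{n-l}$. What remains is the bilinear identity that defines tau-functions of
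the 2-Toda hierarchy \cite{UT}, in the times $y_r/\ep$ and $-\bar y_r/\ep$.
Hence Theorem \ref{t2} follows from Theorem \ref{t1}. \qed

\section{Gromov--Witten theory of $\CC_{k,m}$}\label{sec:gw}

We take $\nu_0\ne\nu_1$, $Q\ne0$ and $t$ to be complex numbers. Identities
proved for generic values of these parameters remain true after expansion in
$Q$. For the general properties of orbifold invariants see \cite{AGV,Ts}.

\subsection{Equivariant quantum cohomology}
Put $\kappa=Qe^t$, $\bar x=\kappa/x$, $\omega=dx/x$, and
\begin{gather*}
f=x^k+\bar x^m+\nu_1\log x+\nu_0\log\bar x,\\
df=F\omega,\qquad F=kx^k-m\bar x^m-\delta .
\end{gather*}
We identify $H$ with a space of Laurent polynomials by $P_i=x^i$ $(1\le i\le k)$
and $\bar P_j=\bar x^j$ $(1\le j\le m)$. Since $\delta\ne0$, the span of
$x^{-m},\dots,x^k$ is $H\oplus\C F$, and $H$ maps bijectively to
$\C[x^{\pm1}]/(F)$. We write
\[
\oint=-\res_{x=\infty}-\res_{x=0}.
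\]
The next lemma is well known (cf. \cite{AGV,CCLT,MT}). We include its proof for
completeness.

\begin{lemma}\label{lem:qh}
The bijection $H\to\C[x^{\pm1}]/(F)$ takes the quantum product $\bullet$ at
$\tau=tp$ to the ordinary product, and $p$ to
$kx^k+\nu_1\equiv m\bar x^m+\nu_0$. Moreover,
$(\phi,\phi')=\oint\phi\phi'\omega/F$ for $\phi,\phi'\in H$.
\end{lemma}

\begin{proof}
By definition $kP_k+\nu_1=p=m\bar P_m+\nu_0$. By symmetry, it remains to check
that $P_1\bullet P_i=P_{i+1}$ for $0<i<k$ and that
$P_1\bullet\bar P_1=\kappa\one$. In the basis formed by $\one$, $p$ and the
twisted units, the structure constants are polynomials in $\nu_0,\nu_1,\kappa$.
The product is graded, with $\deg P_i=i/k$, $\deg\bar P_j=j/m$,
$\deg\nu_0=\deg\nu_1=1$ and $\deg\kappa=1/k+1/m$.

The first relation holds classically. The degree of a line bundle on a twisted
curve is congruent modulo $\Z$ to the sum of its ages. Apply this to the
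pull-back of the degree $1/m$ bundle of the point $\infty$. It shows that a term
$\kappa^d\gamma$ of $P_1\bullet P_i$ has either $m\mid d$, or $\gamma=\bar P_j$
and $m\mid d+j$. If $d>0$, such a term has degree greater than $1$, so it cannot
occur. The classical product of $P_1$ and $\bar P_1$ is zero, so by the grading
$P_1\bullet\bar P_1$ is a multiple of $\kappa\one$. The coefficient is
$\langle P_1,\bar P_1,p\rangle_{0,3,1}=1$, the contribution of the identity map.

Finally, $1/F=k^{-1}x^{-k}(1+\nu x^{-k}+O(x^{-k-1}))$ at $x=\infty$, and
$1/F=O(x^m)$ at $x=0$. Hence $\oint x^{i+i'}\omega/F$ is $1/k$ if $i+i'=k$, is
$\nu/k$ if $i=i'=k$, and is zero otherwise. This is $(P_i,P_{i'})$. The barred
case is symmetric, and for $x^i\bar x^j$ both residues vanish.
\end{proof}

\subsection{Givental's formula}
The series $S=\sum_{n\ge0}S_nz^{-n}$ is defined by $S_0=1$ and
$(S_{n+1}\phi,\phi')=\langle\psi^n\phi,\phi'\rangle_{0,2}(\tau)$. We use only
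the following standard facts. The $S_n$ are polynomials in $t$ and $\kappa$, by
the divisor equation and the grading, and
\begin{equation}\label{qde}
z\pd_tS=p\bullet S,\qquad S|_{t=\kappa=0}=1 .
\end{equation}
In particular $S_1\one=\tau$.

Assume that the critical points $\xi_1,\dots,\xi_N$ of $f$, $N=k+m$, are
non-degenerate. Choose local coordinates $\zeta_i$ with
$f=f(\xi_i)+\zeta_i^2/2$, and for $\phi\in H$ expand
$\phi\omega=\sum_{r\ge0}\phi_{i,r}\zeta_i^r\,d\zeta_i$. The map $\Psi:\C^N\to H$
and the series $R=1+R_1z+\cdots$ are defined by the stationary phase expansion
of $(-2\pi z)^{-1/2}\int e^{(f-f(\xi_i))/z}\phi\,\omega$ at $\xi_i$, that is,
\begin{equation}\label{R}
(\Psi R(z)e_i,\phi)=\sum_{n\ge0}(2n-1)!!\,\phi_{i,2n}\,(-z)^n .
\end{equation}
By Lemma \ref{lem:qh} and the residue theorem,
$(\phi,\phi')=\sum_i\phi_{i,0}\phi'_{i,0}$, so $\Psi$ is an isometry.

The quantization of $e^{U/z}$, $U={\rm diag}(f(\xi_i))$, acts trivially by the
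string equation. The other operators in \eqref{Fr} act by the formulas of
\cite[Propositions 5.3 and 7.3]{G1}, which give
\begin{equation}\label{Fr2}
\D^{\rm Fr}(\q)=C\,e^{W(\q,\q)/2\ep^2}
\Big[e^{\ep^2V(\pd,\pd)/2}\prod_{i=1}^N\D_{\rm pt}(\q^i)\Big]
\big(R^{-1}\Psi^{-1}[S\q]_+\big).
\end{equation}
Here $[\ ]_+$ drops the negative powers of $z$,
$W(\q,\q')=\sum(q_n,W_{nl}q'_l)$,
$V(\pd,\pd)=\sum V_{nl}^{ij}\pd_{q_n^i}\pd_{q_l^j}$, and
\begin{gather}
\sum W_{nl}w^{-n}z^{-l}=\frac{S^*(w)S(z)-1}{w^{-1}+z^{-1}},\label{W}\\
\sum V_{nl}z^nw^l=\frac{1-R^{-1}(z)R^{-1}(w)^*}{z+w}.\label{V}
\end{gather}
The function $\D_{\rm pt}$ is the total descendent potential of a point, with
the dilaton shift.

The series \eqref{Fr2} is centered at $\q=\tau-z\one$, where $[S\q]_+=-z\one$.
Accordingly, the $i$-th factor is expanded at the $i$-th component $\q_\circ^i$
of $R^{-1}\Psi^{-1}(-z\one)$. This has the form $\gamma_i(-z+\bd_i)$ with
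$\gamma_i=(\omega/d\zeta_i)(\xi_i)\ne0$ and $\bd_i=O(z^2)$. By the dilaton
equation, $\D_{\rm pt}(\q^i_\circ+\ep\bt)$ is, up to a constant factor,
\begin{equation}\label{Zi}
Z_i(\bt)=\exp\sum_{g,n,r}\frac{(\ep/\gamma_i)^{2g-2+n}}{n!\,r!}
\int_{\overline{\mathcal M}_{g,n+r}}
\prod_{j=1}^n\bt(\psi_j)\prod_{j=n+1}^{n+r}\bd_i(\psi_j).
\end{equation}
For dimension reasons only $r\le3g-3+n$ contributes, and then $2g-2+n>0$. So
$Z_i$ is a power series in $\ep$ whose coefficients are polynomials in finitely
many coefficients of $\bt$ and $\bd_i$.

\section{Givental's formula on the mirror curve}\label{sec:mirror}

Let $D=d/df=F^{-1}x\pd_x$, and put $\theta_\phi=\phi/F$ for $\phi\in H$. These
functions are regular at $0$ and $\infty$. For a Laurent polynomial $h$,
division of $x\pd_xh$ by $F$ gives a unique Laurent polynomial $h_1$ and a
unique $b_0\in H$ with
\begin{equation}\label{divh}
Dh=h_1+\theta_{b_0}.
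\end{equation}
We iterate, and define $\bb(h)=\sum b_nz^n$ by $\bb(h)=b_0+z\,\bb(h_1)$. The
process stops, because $D$ lowers the orders of the poles at $0$ and $\infty$.
We shall read off $S$ from \eqref{divh} at the punctures, and $R$ from
\eqref{divh} at the critical points.

\subsection{The punctures}
Let $\K=\C((x^{-1}))\oplus\C((\bar x^{-1}))$ be the space of pairs of Laurent
series at $x=\infty$ and $x=0$. It contains the rational functions, and $D$
preserves its regular elements. The skew-symmetric form
$\langle u,u'\rangle=\oint u\,du'$ on $\K$ vanishes if $u$ and $u'$ are both
regular, or both Laurent polynomials. Since
$\langle Du,u'\rangle=\oint Du\,Du'\,df$ is symmetric, we have
\begin{equation}\label{skew}
\langle Du,u'\rangle+\langle u,Du'\rangle=0 .
\end{equation}

Define coordinates $\gl=x+O(1)$ at $x=\infty$ and $\bl=\bar x+O(1)$ at $x=0$ by
\begin{equation}\label{lambda}
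\begin{split}
\gl^k-\delta\log(\gl/x)&=x^k+\bar x^m+\nu_0t,\\
\bl^m+\delta\log(\bl/\bar x)&=x^k+\bar x^m+\nu_1t .
\end{split}
\end{equation}
Their coefficients, as series in $x^{-1}$ and $\bar x^{-1}$ respectively, are
polynomials in $t$ and $\kappa$. The equations say that
\begin{equation}\label{flambda}
f=\gl^k-\delta\log\gl+\nu_0\log Q,\qquad
f=\bl^m+\delta\log\bl+\nu_1\log Q
\end{equation}
at the respective punctures. Let $\V=\gl\C[\gl]\oplus\bl\C[\bl]\subset\K$, and
define an isomorphism $\ba:\V\to H[z]$ by
\[
\ba(\gl^r)=rP_r,\qquad\ba(\bl^r)=-r\bar P_r .
\]
Write $\ba(v)=\sum a_nz^n$, and define $v_1\in\V$ by $\ba(v)=a_0+z\,\ba(v_1)$.
Define regular elements $\theta^\circ_\phi\in\K$, linear in $\phi\in H$, by
\[
\theta^\circ_{P_i}=\Big(\frac{\gl^i}{k\gl^k-\delta},\,0\Big),\qquad
\theta^\circ_{\bar P_j}=\Big(0,\,-\frac{\bl^j}{m\bl^m+\delta}\Big).
\]
Then
\begin{equation}\label{divv}
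Dv=v_1+\theta^\circ_{a_0}.
\end{equation}
Indeed, $D(\gl^r/r)=\gl^r/(k\gl^k-\delta)$. This proves \eqref{divv} for
$v=\gl^r/r$ with $r\le k$. The general case follows by induction, on comparing
the identity $D(\gl^{r+k}/(r+k))=\nu D(\gl^r/r)+\gl^r/k$ with \eqref{P}. The
barred case is the same.

For $v\in\V$, let $h_v$ be the Laurent polynomial without constant term such
that $v-h_v$ is regular, and write $\bb(h_v)=\sum b_nz^n$. By \eqref{divh} and
\eqref{divv}, $(h_v)_1$ differs from $h_{v_1}$ by a constant. Thus
$v\mapsto v_1$ shifts both sequences $(a_n)$ and $(b_n)$ by one step. We also
have
\begin{equation}\label{zero}
\langle\theta_\phi,v\rangle=(\phi,b_0),\qquad
\langle\theta^\circ_\phi,v\rangle=(\phi,a_0).
\end{equation}
For the first formula, replace $v$ by $h=h_v$. We get
$\oint\phi\,(h_1+\theta_{b_0})\,\omega$, where $\phi h_1\omega$ contributes
nothing, and Lemma \ref{lem:qh} applies. For the second, take $\phi=P_i$ and
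$v=\gl^r/r$. Both sides are $\nu^{(i+r)/k-1}/k$ if $k\mid i+r$, and zero
otherwise. The barred case is the same, and the mixed cases are zero.

\begin{proposition}\label{prop:S}
For $v,v'\in\V$ we have
\[
[S\,\ba(v)]_+=\bb(h_v),\qquad W(\ba(v),\ba(v'))=\langle v,h_{v'}\rangle .
\]
\end{proposition}

\begin{proof}
Define operators $\tilde S_n$ on $H$ by $b_0=\sum_n\tilde S_na_n$. Shifting
gives $b_l=\sum_n\tilde S_na_{n+l}$, that is, $\bb(h_v)=[\tilde S\,\ba(v)]_+$
with $\tilde S=\sum\tilde S_nz^{-n}$. By \eqref{zero}, the $\tilde S_n$ are
polynomials in $t$ and $\kappa$. At $t=\kappa=0$ the expansions of
$\gl,\bl,\theta_\phi$ become $x,\bar x,\theta_\phi^\circ$, so there
$\tilde S=1$.

Now differentiate $(\phi,b_0)=\oint\phi\,Dv\,\omega$ in $t$, keeping $Q$ and
$\ba(v)$ fixed. If $\phi=x^i$, we do so at fixed $x$, so that
$\pd_tf=m\bar x^m+\nu_0$. If $\phi=\bar x^j$, we do so at fixed $\bar x$, so
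that $\pd_tf=kx^k+\nu_1$. In both cases $\phi\,\pd_tf$ lies in $H\oplus\C F$,
and so equals $p\bullet\phi+cF$ for a constant $c$, by Lemma \ref{lem:qh}. By
\eqref{flambda}, $Dv$ depends on $t$ only through $f$. Since $F\,D^2v\,\omega$
is exact, we get
\[
\pd_t(\phi,b_0)=\oint\phi\,\pd_tf\,D^2v\,\omega
=\langle\theta_{p\bullet\phi},Dv\rangle
=\langle\theta_{p\bullet\phi},v_1\rangle=(p\bullet\phi,b_1).
\]
Hence $\tilde S$ satisfies \eqref{qde}. A polynomial in $t$ and $Qe^t$ with zero
$t$-derivative is constant, so $\tilde S_n=S_n$ by induction on $n$.

Put $B(v,v')=\langle v,h_{v'}\rangle$. From \eqref{divh}, \eqref{divv},
\eqref{skew} and \eqref{zero},
\begin{align*}
B(v_1,v')+B(v,v'_1)
&=\langle Dv-\theta^\circ_{a_0},h_{v'}\rangle
+\langle v,Dh_{v'}-\theta_{b'_0}\rangle\\
&=(b_0,b'_0)-(a_0,a'_0).
\end{align*}
As $b_0=\sum S_na_n$, this is equation \eqref{W} multiplied by $w^{-1}+z^{-1}$,
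with $B$ in place of $W$. That equation has only one solution.
\end{proof}

We keep the notation $B$ for this symmetric form, and write $B(v)=B(v,v)$. Note
that
\begin{equation}\label{B}
B(v,v')=\langle v-h_v,h_{v'}\rangle=\langle v-h_v,v'\rangle .
\end{equation}

\subsection{The critical points}
Let $\OO=\bigoplus_i\C[[\zeta_i]]$ be the space of functions on the formal discs
around the $\xi_i$. We write its elements as $u=(\sum_{r\ge0}T^i_r\zeta_i^r)_i$.
Define $\pi:\bigoplus_i\C((\zeta_i))\to\C^N((z))$ by
\[
\pi(\zeta_i^{2n})=0,\qquad\pi(\zeta_i^{2n+1})=(2n+1)!!\,z^ne_i\qquad(n\in\Z),
\]
where $(-1)!!=1$ and $(2n+1)!!=(2n+1)(2n-1)!!$ for all $n$. Since
$D=\zeta_i^{-1}\pd_{\zeta_i}$, we have $\pi(Du)=z^{-1}\pi(u)$. For $s$ in the
$i$-th disc and $s'$ in the $j$-th disc, put
\[
G(s,s')=\log(s-s')\quad(i\ne j),\qquad
G(s,s')=\log\frac{s-s'}{\zeta_i(s)-\zeta_i(s')}\quad(i=j).
\]
This is a power series $\sum G^{ij}_{rr'}\zeta_i(s)^r\zeta_j(s')^{r'}$. We adjust
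the constant terms for $i\ne j$ so that $G$ is symmetric.

\begin{proposition}\label{prop:R}
For every Laurent polynomial $h$ we have $\pi(h)=R^{-1}\Psi^{-1}\bb(h)$.
Moreover, $(\pi\otimes\pi)G=\sum V_{nl}z^nw^l$.
\end{proposition}

\begin{proof}
Let $\rho(z)=R^*(-z)$. Since $\theta_\phi=\sum_r\phi_{i,r}\zeta_i^{r-1}$ near
$\xi_i$, formula \eqref{R} says that $z\pi(\theta_\phi)=\rho\Psi^{-1}\phi$.
Applying $\pi$ to \eqref{divh} gives $\pi(h)=\rho\Psi^{-1}b_0+z\pi(h_1)$, and
so $\pi(h)=\rho\Psi^{-1}\bb(h)$.

For $\phi=\Psi e_i$, the function $\theta_\phi$ has only one pole on the sphere,
with principal part $1/\zeta_i$. Up to an additive constant it is therefore
$\vartheta_i=(\pd_x^2f(\xi_i))^{-1/2}/(x-\xi_i)$, and $z\pi(\vartheta_i)=\rho e_i$.
The function $1/\pd_xf=x/F$ is regular at $0$ and $\infty$, and its partial
fraction expansion gives
\[
(D_s+D_{s'})\log(s-s')=\frac{1/\pd_xf(s)-1/\pd_xf(s')}{s-s'}
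=-\sum_i\vartheta_i(s)\vartheta_i(s').
\]
In the same way,
$(D_s+D_{s'})\log(\zeta_i(s)-\zeta_i(s'))=-1/(\zeta_i(s)\zeta_i(s'))$.
Subtracting and applying $zw\,\pi\otimes\pi$, we find
\[
(z+w)\,(\pi\otimes\pi)G=1-\rho(z)\rho(w)^* .
\]
Setting $w=-z$ shows that $\rho=R^{-1}$, and both claims follow.
\end{proof}

Define functions of $u\in\OO$ by
\[
Z(u)=\prod_iZ_i(\pi(u)^i),\qquad\A=e^{\Delta}Z,\qquad
\Delta=\frac12\sum G^{ij}_{rr'}\,\pd_{T^i_r}\pd_{T^j_{r'}} .
\]
Both are power series in $\ep$ with polynomial coefficients, and both depend
only on $\pi(u)$. By Propositions \ref{prop:S} and \ref{prop:R}, formula
\eqref{Fr2} becomes
\begin{equation}\label{main}
\D^{\rm Fr}(\tau-z\one+\ep\,\ba(v))=e^{L(v)}\ZZ(v),\qquad
\ZZ(v)=e^{B(v)/2}\A(h_v),
\end{equation}
where $L$ is affine-linear in $v$.

\section{From descendants to a rational 1-form}\label{sec:desc}

For $u',u''\in\OO$ consider the 1-form
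\begin{equation}\label{Omega}
\Omega(u',u'')=e^{u'(s)-u''(s)}\,\A\big(u'+\log(s-x)\big)\,
\A\big(u''-\log(s-x)\big)\,ds .
\end{equation}
Here $\log(s-x)$ is expanded, as a function of $x$, at the critical points. Its
constant terms do not enter $\A$, and its other Taylor coefficients are
polynomials in the $1/(s-\xi_i)$. So in each order in $\ep$, the two factors
$\A$ are rational functions of $s$ with poles only at the $\xi_i$.

We substitute $\q=\tau-z\one+\ep\,\ba(v)$ in \eqref{toda}, with $v=v'$ in the
first factor and $v=v''$ in the second. A formal series on $H[z]$ is zero if it
is zero on every finite-dimensional subspace. We may therefore take $v'$ and
$v''$ to be finite sums of monomials with formal coefficients. Set
\[
u'=h_{v'}+n\log x,\qquad u''=h_{v''}+(l+1)\log x .
\]
The factor $e^{u'(s)-u''(s)}$ is then a formal series whose coefficients are
Laurent polynomials in $s$. Thus every coefficient of $\Omega(u',u'')$ is a
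rational 1-form with poles only at $0$, $\infty$ and the $\xi_i$.

\begin{proposition}\label{prop:desc}
For $\D=\D^{\rm Fr}$, the left-hand side of \eqref{toda} equals
$\oint\Omega(u',u'')$ times an invertible factor.
\end{proposition}

\begin{proof}
Put $\gl=\gl(s)$, with $s$ near $\infty$, in the first term of \eqref{toda}. Put
$\gl=\bl(s)$, with $s$ near $0$ and $\bar s=\kappa/s$, in the second. Both
exponentials become $e^{(v'-v'')(s)}$. The translations of $\q$ by $\ep\one$, of
$y$ by $-\ep[\gl^{-1}]$, and of $\bar y$ by $\ep[\gl^{-1}]$ become the
translations of $v$ by
\[
\eta=(\gl^k,\bl^m)/\delta,\quad
\mu=\big(\log(1-\gl/\gl(s)),\,0\big),\quad
\bar\mu=\big(0,\,\log(1-\bl/\bl(s))\big),
\]
where $\mu$ and $\bar\mu$ are power series in $1/s$ and $1/\bar s$ with
coefficients in $\V$.

We first compute $h$ and $B$ on these three vectors. From \eqref{lambda},
\begin{gather*}
h_\eta=(x^k+\bar x^m)/\delta,\\
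\eta-h_\eta=\big(\log(\gl/x)+\nu_0t/\delta,\ -\log(\bl/\bar x)+\nu_1t/\delta\big).
\end{gather*}
The difference $h_\eta-\log x$ is $f/\delta$ plus a constant, so it is even in
each $\zeta_i$. Hence $h_\eta$ may be replaced by $\log x$ in the argument of
$\A$. Next,
\begin{equation}\label{mu}
\log\Big(1-\frac{\gl(x)}{\gl(s)}\Big)-\log\Big(1-\frac xs\Big)
=\log\frac{\gl(s)-\gl(x)}{s-x}-\log\frac{\gl(s)}{s}
\end{equation}
is a power series in $1/s$ and $1/x$. Therefore $h_\mu=\log(1-x/s)$, and
likewise $h_{\bar\mu}=\log(1-s/x)$.

Let $c(v)$ and $\bar c(v)$ be the values of $v-h_v$ at $x=\infty$ and $x=0$.
They are the constant terms of $v$ in $x$ and in $\bar x$. Formula \eqref{B}
gives, for any $v\in\V$,
\begin{gather*}
B(v,\mu)=c(v)-(v-h_v)(s),\qquad B(v,\bar\mu)=\bar c(v)-(v-h_v)(s),\\
B(\eta,v)=-\oint v\,d(\eta-h_\eta)=c(v)-\bar c(v).
\end{gather*}
The first line follows from $d\mu=-\sum_{r\ge1}(\gl/\gl(s))^r\,d\gl/\gl$ and its
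barred version. The second uses that $v\,d\gl/\gl$ and $v\,d\bl/\bl$ have no
residue. From now on $\gl$ and $\bl$ stand for $\gl(s)$ and $\bl(s)$.
Specializing $v$, and using \eqref{mu}, we obtain $B(\eta)=t$ and
\begin{align*}
B(\eta,\mu)&=-\log(\gl/s),& B(\mu)&=-\log(d\gl/ds),\\
B(\eta,\bar\mu)&=\log(\bl/\bar s),& B(\bar\mu)&=-\log(d\bl/d\bar s).
\end{align*}

Now put $d=n-l$, $v=v'-v''$, $\hat v'=v'+n\eta$, $\hat v''=v''+(l+1)\eta$, and
\[
E=\tfrac12B(\hat v')+\tfrac12B(\hat v'')+c(v).
\]
In both terms of \eqref{toda} the two arguments add up to $\hat v'+\hat v''$. So
$e^L$ in \eqref{main} contributes a common factor independent of $s$, which we
drop. The two 1-forms in \eqref{toda} are then
\begin{align*}
\Omega_\infty&=\gl^{d-1}e^{v(s)}\,\ZZ(\hat v'+\mu)\,\ZZ(\hat v''-\mu)\,d\gl,\\
\Omega_0&=-Q^d\,\bl^{-d-1}e^{v(s)}\,\ZZ(\hat v'+\eta+\bar\mu)\,
\ZZ(\hat v''-\eta-\bar\mu)\,d\bl .
\end{align*}
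Up to additive constants, $h_\mu$ and $\log x+h_{\bar\mu}$ are the expansions of
$\log(s-x)$ at $s=\infty$ and $s=0$. So the factors $\A$ in $\Omega_\infty$ and
$\Omega_0$ are the expansions of those in \eqref{Omega}.

It remains to collect the exponents, using $\hat v'-\hat v''=v+(d-1)\eta$. In
$\Omega_\infty$ the total exponent is
\begin{multline*}
v(s)+E-c(v)+B(v+(d-1)\eta,\mu)+B(\mu)\\
=E+h_v(s)-(d-1)\log\frac{\gl}{s}-\log\frac{d\gl}{ds}.
\end{multline*}
In $\Omega_0$ it is
\begin{multline*}
v(s)+E-c(v)+B(\eta,v+d\eta)+B(v+(d+1)\eta,\bar\mu)+B(\bar\mu)\\
=E+td+h_v(s)+(d+1)\log\frac{\bl}{\bar s}-\log\frac{d\bl}{d\bar s}.
\end{multline*}
(In this display $d\eta$ is the integer $d$ times $\eta$.) Since
$-(Qe^t)^d\,\bar s^{-d-1}d\bar s=s^{d-1}ds$, in both cases the factors $\A$ are
multiplied by
\[
e^Ee^{h_v(s)}s^{d-1}ds=e^Ee^{u'(s)-u''(s)}ds .
\]
Thus $\Omega_\infty$ and $\Omega_0$ are the expansions of $e^E\Omega(u',u'')$ at
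$s=\infty$ and $s=0$.
\end{proof}

\section{From the critical points to KdV}\label{sec:kdv}

Kontsevich's theorem \cite{Ko} states that $\D_{\rm pt}$ is a tau-function of
the KdV hierarchy in the times $T_{2n+1}=q_n/((2n+1)!!\,\ep)$. In bilinear form
\cite{DJKM}, with $\D_{\rm pt}$ independent of the even times, this reads
\begin{equation}\label{KP}
\res_\zeta\ e^{\sum_{r\ge1}(T'_r-T''_r)\zeta^r}\,
\D_{\rm pt}(T'-[\zeta^{-1}])\,\D_{\rm pt}(T''+[\zeta^{-1}])\,d\zeta=0 .
\end{equation}

\begin{proposition}\label{prop:local}
For all $u',u''\in\OO$ and all $i$ we have $\res_{s=\xi_i}\Omega(u',u'')=0$.
\end{proposition}

\begin{proof}
The series \eqref{Zi} is $\D_{\rm pt}$ with $\ep$ rescaled and with its argument
translated by $\bd_i$. Equation \eqref{KP} is invariant under simultaneous
translation of $T'$ and $T''$, so $Z_i(\pi(u)^i)$ satisfies it in the times
$T^i_r$. This holds first for formal $\bd_i$, and then for our $\bd_i$ by
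polynomiality.

Let $s$ lie in the $i$-th punctured disc. Let $\sigma_s$ be
$\log(1-\zeta_i/\zeta_i(s))$ on the $i$-th disc and zero on the others. Adding
$\sigma_s$ to $u$ translates $T^i$ by $-[\zeta_i(s)^{-1}]$. Multiplying
\eqref{KP} by $e^{T'^{\,i}_0-T''^{\,i}_0}$ and by the remaining factors of $Z$,
we get
\begin{equation}\label{KP2}
\res_{s=\xi_i}\ e^{u'(s)-u''(s)}\,Z(u'+\sigma_s)\,Z(u''-\sigma_s)\,d\zeta_i(s)=0 .
\end{equation}
In each order in $\ep$ the integrand is a Laurent series in $\zeta_i(s)$, whose
coefficients are polynomials in $u',u''$ times $e^{T'^{\,i}_0-T''^{\,i}_0}$. On
such functions $\Delta$ is locally finite in each of the variables $u'$ and
$u''$. We may therefore apply $e^\Delta\otimes e^\Delta$ to \eqref{KP2},
coefficient by coefficient.

Put $G_s=G(s,\cdot)$, and let $\pd_{G_s}$ be the derivative along $G_s$. By the
Leibniz rule,
\[
e^{\mp u(s)}\,\Delta\,e^{\pm u(s)}=\Delta\pm\pd_{G_s}+\tfrac12G(s,s),
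\]
and the three summands commute. Hence
\[
e^{\Delta}\big(e^{\pm u(s)}Z(u\pm\sigma_s)\big)
=e^{G(s,s)/2}\,e^{\pm u(s)}\,\A\big(u\pm(\sigma_s+G_s)\big).
\]
By the definition of $G$, we have $e^{G(s,s)}d\zeta_i(s)=ds$, and on every disc
$\sigma_s+G_s$ equals $\log(s-x)$ up to a term independent of $x$. So
$e^\Delta\otimes e^\Delta$ turns the integrand of \eqref{KP2} into
$\Omega(u',u'')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
By Lemma \ref{lem:vop} and Proposition \ref{prop:desc}, we have to show that
$\oint\Omega(u',u'')=0$ for the $u',u''$ of Section \ref{sec:desc}. By the
residue theorem, $\oint\Omega=\sum_i\res_{s=\xi_i}\Omega$, and every term of
this sum is zero by Proposition \ref{prop:local}.
\end{proof}

\end{document}
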